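\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{The Loss from Contracting on Results\\ with Heterogeneous Researchers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal buys an experiment from a researcher whose cost is private. She can offer a menu of experiments, or one payment schedule that depends only on the result. \citet{W2025} characterized when such a schedule reproduces the optimal menu, under a full dimension assumption. We remove that assumption and determine how much can be lost when the equivalence fails. With $n\geq3$ states and $N$ types, the worst-case ratio between the principal's gains in the two regimes is $N^{1-1/\lceil n/2\rceil}$, up to factors polynomial in $n$. The upper bound needs no additional assumption. The lower bound holds for every cost function that is differentiable at the prior, including entropy. For these costs the ratio has order $\sqrt N$ with three or four states, and it converges to exactly $N$ as the number of states grows.
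\end{abstract}

\section{Introduction}

A sponsor of research can pay for a study design or for a finding. An agency that commissions a clinical trial, for instance, may post a price for each protocol and let the laboratory select one. If it cannot verify protocols, it may instead announce a reward for each possible piece of evidence. The second arrangement is simpler, but it lets the laboratory design a trial that combines findings meant for laboratories with different costs. This paper asks how much that freedom can cost the sponsor.

We work in the model of \citet{Y2022}, where the researcher can run any experiment at a posterior-separable cost and privately knows the scale of this cost. With two states, Yoder shows that paying for results is as good as paying for methods. \citet[Theorem 2]{W2025} allows any finite number of states. He assumes that each experiment in the optimal menu has \emph{full dimension}, meaning that its posteriors form an affine basis of the belief space. He then proves that a results-based contract reproduces the menu exactly when the menu is \emph{strongly $c$-monotone}.\footnote{Numbered references to that paper follow its arXiv version.} This leaves open what happens without full dimension, and what the principal can achieve when the condition fails.

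Theorem \ref{thm:equiv} answers the first question with a characterization that places no restriction on supports. Our main result, Theorem \ref{thm:main}, answers the second. Let $M$ and $R$ be the principal's optimal gains from methods-based and results-based contracts. For a fixed number $n\geq 3$ of states and $N$ types,
\[
\sup \frac MR=\Theta\big(N^{1-1/\lceil n/2\rceil}\big).
\]
The order is the same for every prior and every cost function that is differentiable at the prior. The exponent vanishes at $n=2$, in agreement with Yoder's theorem, but a third state already makes the ratio unbounded. Theorem \ref{thm:many} shows that with unrestricted $n$ the sharp bound is $N$.

The exponent has a geometric source. Put $r=\lceil n/2\rceil$. A set of $m$ posteriors can be recombined to suit about $m^r$ substantially different types, and no more. A random sample of about $N^{1/r}$ out of $N$ such types therefore cannot make much use of each other's results, and the principal can extract a fixed share of their surplus. Conversely, there are problems in which all $N$ desired experiments are built from about $N^{1/r}$ posteriors. She then has too few prices to do better.

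\medskip
\textbf{Related Literature.} --- The closest papers are \citet{Y2022} and \citet{W2025}. Our proof of Theorem \ref{thm:equiv} adapts Wang's, with supporting hyperplanes in place of his secant hyperplanes. Building on the forcing contracts of \citet{RS2017}, Wang also shows that nothing is lost if payments may depend on a type report as well as on the result. Hence $M/R$ also measures the value of asking for that report. \citet{W2026} adds hidden investment to the model, but keeps methods contractible.

\citet{GSW2021}, \citet{GSWZ2023} and \citet{CCLXZ2024} compare menus with single contracts when the agent has finitely many actions and limited liability. The last of these papers finds, for one-dimensional types, a gap linear in the number of actions. Here liability is unlimited, the agent can choose any experiment, and the gap is governed by the number of states. Like that paper and \citet{DRT2019}, we use exponentially separated parameters to construct bad instances.

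Our upper bound uses the Upper Bound Theorem of \citet{M1970}, sampling in the style of \citet{CS1989}, and the unit-by-unit view of nonlinear pricing in \citet{Wi1993}. It also uses an approximate version of the face-counting bound for extended formulations \citep{G2015}. Our lower bound adapts the folding idea of \citet{BN2001}. That $d$-polytopes with $m$ facets can have planar projections with on the order of $m^{\lfloor d/2\rfloor}$ vertices is due to \citet{AZ1999}. We need a version whose vertices lie on widely separated scales and which can be realized by beliefs under a given cost function.

\section{Model Setting}

\subsection{Notations}
The state space $\Omega$ has $n\geq2$ elements, $\Delta(\Omega)$ is the set of beliefs, and $r=\lceil n/2\rceil$. Interiors and derivatives are taken relative to the affine hull of $\Delta(\Omega)$, whose directions we identify with $\R^{n-1}$. We write $y^+=\max\{y,0\}$.

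\subsection{Setup}
The principal (she) and the researcher (he) share a full-support prior $p_0$. An \emph{experiment} is a finitely supported distribution over posteriors with mean $p_0$. It is \emph{informative} unless it is the point mass at $p_0$. Let $X$ be the set of experiments. For a finite set $P$ of beliefs, those supported on $P$ form a polytope $X_P$. Its vertices are its members with affinely independent support.

The principal has finitely many actions, and $v(p)$ is her highest expected utility at belief $p$. Thus $v$ is a maximum of finitely many affine functions. We normalize $v(p_0)=0$, so her payoffs are gains over acting on the prior. The cost function $c:\Delta(\Omega)\to\R_+$ is continuous and strictly convex, with $c(p_0)=0$. Put $V(\tau)=\E_\tau[v]$ and $C(\tau)=\E_\tau[c]$.

The types are $\theta_1>\dots>\theta_N>0$. Type $\theta_k$ has probability $f_k>0$, and $F_k=\sum_{j\geq k}f_j$. If he runs $\tau$ and is paid $T$, he gets $T-\theta_kC(\tau)$ and the principal gets $V(\tau)-T$. A \emph{choice function} $\X$ assigns an experiment $\X_k$, with support $S_k$, to each type.

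A \emph{methods-based contract} is a menu of pairs $(\X_k,T_k)$. It is incentive-compatible (IC) if each type weakly prefers his own pair. A \emph{results-based contract} is a function $t:\Delta(\Omega)\to\R$, and $(\X,t)$ is IC if $\X_k$ maximizes $\E_\tau[t-\theta_kc]$ over $X$ for each $k$. Either kind is individually rational (IR) if all types get nonnegative payoffs. Let $M$ and $R$ be the suprema of the principal's expected payoff over IC and IR contracts of the two kinds.

We will use three standard facts about concavification \citep[see][]{KG2011}.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item An experiment $\tau$ maximizes $\E_\tau[h]$ over $X$ if and only if some affine function $s\geq h$ equals $h$ on $\supp\tau$. The maximum is then $s(p_0)$.
\item If $h$ is continuous, there is a maximizer with affinely independent support.
\item Let $P\ni p_0$ be finite. Any $t:P\to\R$ extends to $\Delta(\Omega)$ so that each type's best experiments in $X_P$ are optimal in $X$.
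\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
If $\tau$ is optimal, $(p_0,\E_\tau[h])$ is a boundary point of the convex hull of the hypograph of $h$. A supporting hyperplane there is not vertical, as $p_0$ is interior, and this gives $s$. The converse holds because all experiments have mean $p_0$. For part 2, the convex hull of the graph of $h$ is compact, so a maximizer $\tau$ exists. Take an optimal vertex of $X_{\supp\tau}$. For part 3, linear programming duality gives affine functions $s_k\geq t-\theta_kc$ on $P$ such that $s_k(p_0)$ is type $k$'s best payoff in $X_P$. Set $t=\min_k(s_k+\theta_kc)$ outside $P$.
\end{proof}

\section{Methods-based Contracting}\label{sec:methods}

We start from the usual description of optimal menus \citep{MR1984,Y2022}; see also \citet[Lemma 1]{W2025}. A choice function is \emph{$c$-monotone} if $C(\X_1)\leq\dots\leq C(\X_N)$.

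\begin{lemma}\label{lem:screen}
A choice function belongs to an IC and IR methods-based contract if and only if it is $c$-monotone. The cheapest payments that implement it are
\begin{equation}\label{eq:T}
T_k^*=\theta_kC(\X_k)+\sum_{j<k}(\theta_j-\theta_{j+1})C(\X_j).
\end{equation}
\end{lemma}

Our aim in this section is to bound $M$ by the surplus of types that need substantially different experiments. For $g\in\R$, let
\[
W(g)=\max_{\tau\in X}\,[V(\tau)-gC(\tau)].
\]
This function is nonnegative, convex and nonincreasing. It is strictly decreasing where it is positive, and it tends to infinity as $g\to-\infty$. By IR, $M\leq\sum_kf_kW(\theta_k)$.

Suppose that $M>0$, and let $g_0$ be the largest type with $W(g_0)>0$. Put
\[
\eps=\frac1{64(n+2)^2},\qquad w_i=(1-\eps)^{-i}W(g_0),
\]
and define $g_0>g_1>\cdots$ by $W(g_i)=w_i$. For $i\geq1$, \emph{group $i$} consists of the types in $(g_i,g_{i-1}]$. Let $\mu_i$ be its probability.

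\begin{definition}
An experiment $\tau$ \emph{serves} group $i$ if $V(\tau)-g_iC(\tau)\geq w_i/2$.
\end{definition}

\begin{lemma}\label{lem:groups}
There is a set $\I$ of at most $N$ groups, no two of which are served by the same experiment, such that $M\leq8\eps^{-2}\sum_{i\in\I}\mu_iw_i$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:groups}]
See Appendix \ref{app}.
\end{proof}

\section{Results-based Contracting}

\subsection{Equivalence without full dimension}

\begin{definition}
A choice function $\X$ is \emph{strongly $c$-monotone} if there are affine functions $H_1,\dots,H_{N-1}$, with $H_k=c$ on $S_k$, such that for all $i<j$,
\begin{equation}\label{eq:sm}
\sum_{k=i}^{j-1}(\theta_k-\theta_{k+1})(H_k-c)\quad\text{is nonnegative on $S_i$ and nonpositive on $S_j$.}
\end{equation}
\end{definition}

Under full dimension, $S_k$ determines $H_k$ and this is Wang's condition. In general it asks that a finite linear system be solvable.

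\begin{theorem}\label{thm:equiv}
Let $\X$ be any choice function and define $T^*$ by \eqref{eq:T}. There is a results-based contract $t$ such that $(\X,t)$ is IC and $\E_{\X_k}[t]=T_k^*$ for all $k$ if and only if $\X$ is strongly $c$-monotone.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
For affine functions related by $s_{k+1}-s_k=(\theta_k-\theta_{k+1})H_k$, condition \eqref{eq:sm} is equivalent to
\begin{equation}\label{eq:cells}
s_i+\theta_ic\leq s_j+\theta_jc\quad\text{on }S_i,\text{ for all }i,j.
\end{equation}

($\Rightarrow$) Lemma \ref{lem:basic} gives affine $s_k\geq t-\theta_kc$ with equality on $S_k$. They satisfy \eqref{eq:cells}, so the corresponding $H_k$ satisfy \eqref{eq:sm}. In particular $H_k\geq c$ on $S_k$. Since $s_k(p_0)=T_k^*-\theta_kC(\X_k)$, equation \eqref{eq:T} gives $H_k(p_0)=C(\X_k)$. Thus $\E_{\X_k}[H_k-c]=0$, and $H_k=c$ on $S_k$.

($\Leftarrow$) Put $s_k=\sum_{j<k}(\theta_j-\theta_{j+1})H_j$ and $t=\min_k(s_k+\theta_kc)$. Then $s_k\geq t-\theta_kc$, with equality on $S_k$ by \eqref{eq:cells}, so $(\X,t)$ is IC. Since $H_j(p_0)=C(\X_j)$, the expected payment $s_k(p_0)+\theta_kC(\X_k)$ equals $T_k^*$.
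\end{proof}

\subsection{The worst-case loss}

When the optimal menu is not strongly $c$-monotone, the principal may adjust the experiments as well as the payments. To measure the loss that remains, fix $\Omega$, $p_0$ and $c$, and let
\[
\rho(c,N)=\sup\frac MR.
\]
The supremum is over all decision problems and all distributions on $N$ types for which $M>0$.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $r=\lceil n/2\rceil$.
\begin{enumerate}
\item For every $c$ and $N$, we have $\rho(c,N)\leq2^{30}(n+2)^8\,N^{1-1/r}$.
\item If $c$ is differentiable at $p_0$, then $\rho(c,N)\geq N^{1-1/r}/(10r)$ for every $N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:many}
We always have $\rho(c,N)\leq N$. For every $N$ and $\delta>0$ there is an $n_0$ such that $\rho(c,N)>N-\delta$ whenever $n\geq n_0$ and $c$ is differentiable at $p_0$.
\end{theorem}

Part 1 of Theorem \ref{thm:main} is proved in the next subsection, and the other statements are proved in Appendix \ref{app}. The lower bounds cover the quadratic cost and the entropy cost $c(p)=\sum_\omega p(\omega)\log(p(\omega)/p_0(\omega))$. We have not optimized the factors in Theorem \ref{thm:main} that depend on $n$.

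\subsection{A contract that attains the guarantee}

Take $\I$ from Lemma \ref{lem:groups}. For $i\in\I$, let $\tau_i$ attain $W(g_{i-1})$ with at most $n$ posteriors. By Lemma \ref{lem:basic} there is an affine $L_i\geq v-g_ic$ with $L_i(p_0)=w_i$. Put $\phi_i=(L_i-v+g_ic)/w_i$. Then $\phi_i\geq0$, $\phi_i(p_0)=1$, and
\begin{equation}\label{eq:phi}
\E_\sigma[\phi_i]=1-\frac{V(\sigma)-g_iC(\sigma)}{w_i}\qquad\text{for all }\sigma\in X.
\end{equation}
So $\phi_i$ measures the share of surplus that an experiment wastes. Note that $\E_{\tau_i}[\phi_i]\leq\eps$.

The principal will pay the full value $v(p)$ of a result, less a fee on some posteriors of $\tau_i$. The danger is that the researcher avoids the fee by substituting other posteriors.

\begin{definition}
A nonempty finite set $Z$ of beliefs \emph{imitates} $i\in\I$ if some experiment $\sigma$ satisfies $\E_\sigma[\phi_i]\leq2\eps$ and $\sigma(p)\leq\tau_i(p)/4$ for all $p\notin Z$.
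\end{definition}

Any finite set containing $\supp\tau_i$ imitates $i$. The set $\{p_0\}$ imitates no group, because $\sigma(p_0)\geq3/4$ implies $\E_\sigma[\phi_i]\geq3/4$.

\begin{lemma}\label{lem:count}
A set of $m$ beliefs imitates at most $2^{n+3}m^r$ groups in $\I$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:count}]
\textbf{Step 1.} Suppose that $Z$ imitates $i$ through $\sigma$, and let $\lambda_i$ be the restriction of $\sigma$ to $Z$. Take $j\in\I$ with $j>i$. Since $\sigma$ serves $i$, it does not serve $j$, so $\E_\sigma[\phi_j]>1/2$. Both $\sigma$ and $\tau_i$ have nonnegative surplus at $g_i$, and hence at $g_j<g_i$. By \eqref{eq:phi}, $\E_\sigma[\phi_j]\leq1$ and $\E_{\tau_i}[\phi_j]\leq1$. The posteriors outside $Z$ therefore contribute at most $1/4$ to $\E_\sigma[\phi_j]$. We obtain
\begin{equation}\label{eq:tri}
\sum_p\lambda_i(p)\phi_i(p)\leq2\eps,\qquad
\frac14\leq\sum_p\lambda_i(p)\phi_j(p)\leq1\quad(j\in\I,\ j>i).
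\end{equation}

\textbf{Step 2.} The convex hull of $m$ points in $\R^{n+1}$ is covered by the convex hulls of at most $2m^r$ subsets of size at most $n+2$. This is trivial if $m\leq n+2$. Otherwise, suppose first that the points are in general position, so that their hull is simplicial. By the Upper Bound Theorem \citep{M1970}, a $d$-polytope with at most $m$ vertices has at most
\[
\binom{m-\lceil d/2\rceil}{\lfloor d/2\rfloor}+\binom{m-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1}\leq2m^{\lfloor d/2\rfloor}
\]
facets. Here $d=n+1$ and $\lfloor d/2\rfloor=r$. Joining one vertex to every facet gives the cover. For arbitrary points, approximate them by points in general position and take limits along a subsequence on which the covering subsets have the same indices.

Apply this to the points $(p,c(p),v(p))$ with $p\in Z$. Every $\phi_j$ is an affine function of these points. We can therefore replace each $\lambda_i$ by a nonnegative measure on one of the covering subsets, with the same mass and barycenter, without affecting \eqref{eq:tri}.

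\textbf{Step 3.} Fix a covering subset $Y\subseteq Z$ and consider only the groups assigned to it. It suffices to show that there are at most $2^{n+2}$ of them. For each such $j$, let
\[
A_j=\{p\in Y:\lambda_i(p)\phi_j(p)\geq2\sqrt\eps\text{ for some such }i<j\}.
\]
Suppose that $A_j=A_k$ with $j<k$. Since $2\sqrt\eps=1/(4(n+2))$, \eqref{eq:tri} gives a $p\in Y$ with $\lambda_j(p)\phi_k(p)\geq2\sqrt\eps$. Then $p\in A_k=A_j$, so $\lambda_i(p)\phi_j(p)\geq2\sqrt\eps$ for some $i<j$. Multiplying these inequalities and using \eqref{eq:tri} again,
\[
4\eps\leq[\lambda_j(p)\phi_j(p)]\,[\lambda_i(p)\phi_k(p)]\leq2\eps.
\]
This is impossible. Hence the sets $A_j\subseteq Y$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
\textbf{The contract.} For $J\subseteq\I$, put $Z_J=\{p_0\}\cup\bigcup_{i\in J}\supp\tau_i$. Call $p\in\supp\tau_i$ \emph{private} to $i\in J$ if $p\notin Z_{J\setminus\{i\}}$. Define a fee on $Z_J$ by
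\[
\pi(p)=\begin{cases}\dfrac{\eps w_i}{n\,\tau_i(p)}&\text{if $p$ is private to $i$,}\\[2mm]0&\text{if $p$ is private to no group.}\end{cases}
\]
Let $t=v-\pi$ on $Z_J$, extend $t$ by Lemma \ref{lem:basic}, and assign each type a best experiment supported on $Z_J$. The contract is IC, and it is IR because $t(p_0)=0$. From a type who chooses $\sigma$, the principal earns $\E_\sigma[\pi]\geq0$.

Call $i\in J$ \emph{isolated} if $Z_{J\setminus\{i\}}$ does not imitate it. A type $\theta$ in such a group can get at least $w_{i-1}-\eps w_i=(1-2\eps)w_i$ from $\tau_i$. His choice $\sigma$ therefore satisfies
\[
V(\sigma)-g_iC(\sigma)\geq\E_\sigma[t-\theta c]\geq(1-2\eps)w_i.
\]
So $\E_\sigma[\phi_i]\leq2\eps$. As $i$ is isolated, $\sigma(p)>\tau_i(p)/4$ for some $p\notin Z_{J\setminus\{i\}}$. This $p$ is private to $i$, so $\E_\sigma[\pi]\geq\eps w_i/(4n)$. Consequently,
\begin{equation}\label{eq:R}
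R\geq\frac{\eps}{4n}\sum_{i\in J\text{ isolated}}\mu_iw_i.
\end{equation}

\textbf{The choice of $J$.} List the numbers $\mu_iw_i$, $i\in\I$, as $\nu_1\geq\nu_2\geq\cdots$, and fix $s\leq|\I|$. We claim that some set $J$ among the first $s$ groups has at least $s^{1/r}/(64n)$ isolated members. Let $h=\lfloor s^{1/r}/(16n)\rfloor$. If $h=0$, a singleton will do.

If $h\geq1$, draw $h$ of these $s$ groups independently and uniformly, and let $J$ be the set drawn. Any $h-1$ draws supply at most $nh$ beliefs, counting $p_0$. By Lemma \ref{lem:count}, these beliefs imitate at most
\[
2^{n+3}(nh)^r\leq2^{n+3-4r}s\leq s/2
\]
groups, where we use $4r\geq n+4$. With probability at least $1/2$ the remaining draw is not imitated. It then differs from the other draws and is isolated. The expected number of isolated members is thus at least $h/2\geq s^{1/r}/(64n)$, as claimed.

Now \eqref{eq:R} gives
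\begin{equation}\label{eq:nu}
\nu_s\leq256\,n^2\eps^{-1}s^{-1/r}R.
\end{equation}
Since $r\geq2$, we have $\sum_{s\leq N}s^{-1/r}\leq2N^{1-1/r}$. Lemma \ref{lem:groups} yields
\[
M\leq2^{12}n^2\eps^{-3}N^{1-1/r}R\leq2^{30}(n+2)^8N^{1-1/r}R.\qedhere
\]
\end{proof}

\begin{remark}
A large loss requires the most efficient type to be rare. Let $I$ be his group. The proof of Theorem \ref{thm:many} shows that $R\geq f_NW(\theta_N)\geq f_Nw_I/2$. So the groups with $w_i\leq f_Nw_I$ contribute at most $2R$ to $\sum\mu_iw_i$. At most $1+\eps^{-1}\ln(1/f_N)$ nonempty groups remain. By \eqref{eq:nu}, $M/R=O\big((1+\ln(1/f_N))^{1-1/r}\big)$ for fixed $n\geq3$.
\end{remark}

\appendix

\section{Proofs Omitted from Main Text}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:groups}]
\textbf{Step 1. Blocks.} The groups served by an experiment $\tau$ are consecutive, because $V(\tau)-gC(\tau)-W(g)/2$ is concave in $g$. Every group is served by some experiment. Starting from group 1 and ending at the last nonempty group, divide the groups into consecutive \emph{blocks}. Make each block as long as possible, subject to one experiment serving all of it.

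No experiment serves groups in two blocks that have another block between them. If it did, it would serve that whole middle block and the group following it, contrary to maximality.

\textbf{Step 2. The profit from a block.} Take a $c$-monotone $\X$. Write $(C_k,V_k)=(C(\X_k),V(\X_k))$ and $(C_0,V_0)=(0,0)$. Under \eqref{eq:T}, the principal earns
\[
\Pi=\sum_kF_k\big[(V_k-V_{k-1})-\theta_k(C_k-C_{k-1})\big].
\]
Let $\bar V:[0,C_N]\to\R$ be the upper boundary of the convex hull of the points $(C_k,V_k)$, and let $y(q)$ be its slope. Then $\bar V(0)=0$, and each point of its graph comes from a mixture of experiments. Hence
\begin{equation}\label{eq:units}
\int_0^{C_N}(y(q)-g)^+\,dq=\max_q\,[\bar V(q)-gq]\leq W(g).
\end{equation}
The coefficient of $V_k$ in $\Pi$ is $f_k>0$. Replacing $V_k$ by $\bar V(C_k)\geq V_k$ therefore gives
\[
\Pi\leq\int_0^{C_N}\max_kF_k(y(q)-\theta_k)^+\,dq.
\]
Types in no group have $W(\theta_k)=0$ and contribute nothing, by \eqref{eq:units}. A type in group $i$ has $\theta_k>g_i$ and $F_k\leq\bar\mu_i:=\sum_{j\geq i}\mu_j$.

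For a block $Q=\{a,\dots,b\}$, put $\Gamma_Q=\max_{i\in Q}\bar\mu_iw_i$. Let $\tau$ serve $Q$ and let $\ell(g)=V(\tau)-gC(\tau)$, so that $w_i/2\leq\ell(g_i)\leq w_i$ for $i\in Q$. The ratio $(y-g)/\ell(g)$ of affine functions is monotone in $g$ on $[g_b,g_a]$. Thus, for $i\in Q$,
\[
\bar\mu_i(y-g_i)^+\leq\Gamma_Q\frac{(y-g_i)^+}{\ell(g_i)}\leq2\Gamma_Q\left[\frac{(y-g_a)^+}{w_a}+\frac{(y-g_b)^+}{w_b}\right].
\]
Integrating with \eqref{eq:units} and summing over blocks gives $M\leq4\sum_Q\Gamma_Q$.

\textbf{Step 3. Selecting groups.} Let $i_Q\in Q$ attain $\Gamma_Q$. Then
\[
\Gamma_Q=\sum_{h\geq0}(1-\eps)^h\mu_{i_Q+h}w_{i_Q+h}.
\]
For fixed $h$, a block contains at most $h+1$ of the numbers $i_Q+h$: at most one comes from the block itself, and at most $h$ from the $h$ groups preceding it. Since $\sum_h(h+1)(1-\eps)^h=\eps^{-2}$,
\[
M\leq4\eps^{-2}\sum_Q\max_{i\in Q}\mu_iw_i.
\]
Choose a maximizing group in each block. Keep those from the odd-numbered blocks or those from the even-numbered blocks, whichever have the larger sum, and discard empty groups. The resulting set $\I$ has the required properties.
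\end{proof}

\subsection*{Reduction to finitely many posteriors}

A \emph{finite instance} consists of a finite set $P\ni p_0$ of full-support beliefs, a function $b:P\to\R$ with $b(p_0)=0$, real numbers $\gamma_1>\dots>\gamma_N$ of any sign, and probabilities $f_k>0$. We require every informative vertex of $X_P$ to have $n$ posteriors. Write $\Sigma_k(\tau)=\E_\tau[b-\gamma_kc]$ for the surplus of type $k$. Let $M_P$ be the maximum of
\[
\sum_kf_k\Big[\Sigma_k(\tau_k)-\sum_{j<k}(\gamma_j-\gamma_{j+1})C(\tau_j)\Big]
\]
over $\tau_1,\dots,\tau_N\in X_P$ with nondecreasing costs.

For $t:P\to\R$, let $U_k(t)=\max_{\tau\in X_P}\E_\tau[t-\gamma_kc]$. If $U_k(t)\geq0$, let $\Pi_k(t)$ be the largest value of $(\E_\tau[b-t])^+=(\Sigma_k(\tau)-U_k(t))^+$ among the maximizers. It is attained at a vertex. If $U_k(t)<0$, let $\Pi_k(t)=0$. Put $R_P=\sup_t\sum_kf_k\Pi_k(t)$.

The next lemma lets us prove lower bounds within finite instances, although the principal may use any posterior in the actual problem.

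\begin{lemma}\label{lem:finite}
If a finite instance has $M_P>0$, then $\rho(c,N)\geq M_P/R_P$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
For $q\in P$, let $\ell_q\leq c$ be affine with $\ell_q(q)=c(q)$. By strict convexity, $\ell_q<c$ elsewhere. For large $\Lambda$, consider the problem with
\[
v_\Lambda=\max_{q\in P}\,[\Lambda\ell_q+b(q)],\qquad\theta_k=\Lambda+\gamma_k.
\]
The continuous functions $b_\Lambda=v_\Lambda-\Lambda c$ are nonincreasing in $\Lambda$. They equal $b$ on $P$ for large $\Lambda$ and tend to $-\infty$ off $P$. So $M\geq M_P$ for large $\Lambda$, by Lemma \ref{lem:screen}. It remains to show that $\limsup_\Lambda R\leq R_P$.

Take IC and IR results-based contracts $(\X^\Lambda,t^\Lambda)$ along a sequence $\Lambda\to\infty$. Let $s_k^\Lambda\geq t^\Lambda-\theta_kc$ be the affine functions from Lemma \ref{lem:basic}. Then $s_k^\Lambda(p_0)\geq0$, and the profit from type $k$ is
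\[
\E_{\X_k^\Lambda}[b_\Lambda-\gamma_kc]-s_k^\Lambda(p_0),
\]
which is bounded above. Pass to a subsequence on which each profit converges in $[-\infty,\infty)$ and each $\X_k^\Lambda$ converges weakly to some $\sigma_k$. Let $J$ be the set of types with positive limiting profit. We may assume that $J$ is nonempty.

Let $k\in J$. Then $s_k^\Lambda(p_0)$ is bounded. For each fixed $\Lambda_0$,
\[
0<\limsup_\Lambda\E_{\X_k^\Lambda}[b_\Lambda-\gamma_kc]\leq\E_{\sigma_k}[b_{\Lambda_0}-\gamma_kc].
\]
Letting $\Lambda_0\to\infty$ shows that $\sigma_k\in X_P$ and that the upper limit is at most $\Sigma_k(\sigma_k)$. In particular $\sigma_k$ is informative. Its support contains that of an informative vertex, so its convex hull has $p_0$ in its interior.

For $j,k\in J$, we have
\begin{equation}\label{eq:limit}
s_k^\Lambda+\gamma_kc\geq s_j^\Lambda+\gamma_jc\quad\text{on }\supp\X_j^\Lambda.
\end{equation}
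Each point of $\supp\sigma_j$ is a limit of points of $\supp\X_j^\Lambda$. Hence the affine functions $s_k^\Lambda-s_j^\Lambda$ are eventually bounded below on a fixed ball around $p_0$, uniformly in $\Lambda$. They are also bounded at $p_0$, so their coefficients are bounded.

Fix $j_0\in J$ and subtract $s_{j_0}^\Lambda-s_{j_0}^\Lambda(p_0)$ from every $s_k^\Lambda$. This changes neither \eqref{eq:limit} nor the values at $p_0$. Along a further subsequence, $s_k^\Lambda$ now converges to an affine $s_k$ for each $k\in J$. Put $t=\min_{k\in J}(s_k+\gamma_kc)$ on $P$. By \eqref{eq:limit}, $t=s_k+\gamma_kc$ on $\supp\sigma_k$. So $\sigma_k$ attains $U_k(t)=s_k(p_0)\geq0$. The limiting profit from type $k$ is at most $\Sigma_k(\sigma_k)-U_k(t)\leq\Pi_k(t)$, which completes the proof.
\end{proof}

Differentiability enters the lower bounds only through the following fact. Since $p_0$ minimizes $c$, the derivative there is zero. So for each direction $x\neq0$,
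\begin{equation}\label{eq:smooth}
s\mapsto c(p_0+sx)/s\quad\text{is continuous and positive for small $s>0$, and tends to $0$ as $s\downarrow0$.}
\end{equation}

\subsection*{The lower bound for a fixed number of states}

We first describe an auxiliary production model, whose activities will become posteriors. Let $m$ be the least positive even integer with $m^r\geq N$, and let $B>1$. Put $h_\ell=m^{r-\ell}$ for $0\leq\ell<r$, and $h_r=0$.

There are two primary goods $G_0^\pm$, intermediate goods $G_\ell^\pm$ for $1\leq\ell<r$, and one final good. An \emph{activity} has a level $\ell\in\{1,\dots,r\}$ and a label $z$. It makes one unit of output from $B^{-z-h_\ell}$ units of $G_{\ell-1}^+$ and $B^{z-h_\ell}$ units of $G_{\ell-1}^-$.
\begin{itemize}
\item At level $\ell<r$, the labels are $z=2jh_\ell$ for integers $|j|\leq m/2$. The output is $G_\ell^+$ for even $j$ and $G_\ell^-$ for odd $j$.
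\item At level $r$, the labels are the odd integers with $|z|<m$. The output is the final good.
\end{itemize}
A \emph{technique} $T$ selects one activity for each produced good. Let $\alpha_T$ and $\beta_T$ be the total amounts of $G_0^+$ and $G_0^-$ that it needs for one unit of the final good.

\begin{claim}\label{claim:fold}
For each odd integer $d$ with $|d|<m^r$, there is a technique $T_d$ such that $\alpha_{T_d}B^d\to1$ and $\beta_{T_d}B^{-d}\to1$ as $B\to\infty$. Every other technique satisfies $\alpha_TB^d+\beta_TB^{-d}\geq B$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:fold}]
We define odd integers $\xi_\ell$ with $|\xi_\ell|<h_\ell$, starting from $\xi_0=d$. For $1\leq\ell<r$, the number $\xi_{\ell-1}$ lies strictly between two consecutive labels of level $\ell$. Call them $z_\ell^+$ and $z_\ell^-$, according to their outputs. They are $2h_\ell$ apart, so a single odd integer $\xi_\ell$ satisfies both equations
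\[
\pm\xi_\ell=|\xi_{\ell-1}-z_\ell^\pm|-h_\ell.
\]
Any other label with output $G_\ell^\pm$ is at least one unit farther from $\xi_{\ell-1}$ than $z_\ell^\pm$ is. Let $T_d$ use the labels $z_\ell^\pm$, and the label $\xi_{r-1}$ at level $r$.

Price the primary goods $G_0^\pm$ at $B^{\pm d}$. For a technique $T$, let $e_\ell^\pm\in\R_+^2$ be the spending on the two primary goods embodied in one unit of $G_\ell^\pm$, divided by $B^{\pm\xi_\ell}$. Then $e_0^+=(1,0)$ and $e_0^-=(0,1)$. If $T$ makes $G_\ell^\pm$ with label $z$, then
\[
e_\ell^\pm=B^{-|\xi_{\ell-1}-z_\ell^\pm|}\big(B^{\xi_{\ell-1}-z}e_{\ell-1}^++B^{z-\xi_{\ell-1}}e_{\ell-1}^-\big).
\]
If it makes the final good with label $z$, then
\[
(\alpha_TB^d,\beta_TB^{-d})=B^{\xi_{r-1}-z}e_{r-1}^++B^{z-\xi_{r-1}}e_{r-1}^-.
\]

The labels $z_\ell^+$ and $z_\ell^-$ lie on opposite sides of $\xi_{\ell-1}$. So at a level $\ell<r$ where $T$ agrees with $T_d$, the two new vectors are the two previous ones, in some order, each increased by at most $1/B$ times the other. For $T_d$, the final vector therefore tends to $(1,1)$.

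For any technique, each recursion has a coefficient of at least 1, so all the vectors have coordinate sum at least 1. If $T\neq T_d$, consider the highest level at which they differ. There some coefficient is at least $B$, which produces a vector with sum at least $B$. At each higher level, some vector dominates this one. Hence the final vector has sum at least $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
\textbf{Step 1. From activities to posteriors.} If $n$ is odd, there are $2r-2=n-1$ intermediate goods. If $n$ is even, let each activity of level $r$ also emit one unit of a by-product, and add an activity that only disposes of one unit of it. In either case, each activity $a$ has a vector $x(a)\in\R^{n-1}$ of net outputs of the goods that are neither primary nor final. The number $L$ of activities is at most $r(m+1)$.

Let $P$ consist of $p_0$ and the beliefs $q_a=p_0+s_ax(a)$, defined as follows. First fix a small $\eta>0$, and then let $\zeta>0$ be small.
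\begin{itemize}
\item At level $r$, use \eqref{eq:smooth} to choose $s_a>0$ with $c(q_a)=\eta s_a$. Put $b(q_a)=0$.
\item At level 1, if $a$ uses amounts $\alpha(a)$ and $\beta(a)$ of the primary goods, put $s_a=\zeta/\alpha(a)$ and $b(q_a)=-\eta s_a\beta(a)$.
\item For every other activity, put $s_a=\sqrt\zeta$ and $b(q_a)=0$.
\end{itemize}
These beliefs have full support. They are distinct, because two activities share a direction only at level 1, where the numbers $s_a$ differ.

Write the probability of $q_a$ as $\zeta\lambda_a/s_a$. The mean is $p_0$ exactly when $\sum_a\lambda_ax(a)=0$, that is, when running the activities at intensities $\lambda_a$ balances all $n-1$ goods. If $\lambda\neq0$, the highest level in use must be $r$. Each intermediate good is then consumed, and so must be produced, and any by-product must be disposed of. This takes at least $n$ activities. Since a vertex has at most $n$ posteriors, the informative vertices of $X_P$ are exactly the techniques, scaled to leave no probability on $p_0$. Each has $n$ posteriors.

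Put $\kappa=\eta\zeta$ and let $\zeta\to0$. The probability used by one unit of activity $a$ equals $\alpha(a)$ at level 1, and tends to 0 otherwise. Its contribution to $C/\kappa$ equals 1 at level $r$, and tends to 0 otherwise by \eqref{eq:smooth}. Its contribution to $\E[b]/\kappa$ is $-\beta(a)$ at level 1, and 0 otherwise. So the vertex for $T$ has
\[
C=\kappa/\tilde\alpha_T,\qquad\E[b]=-\kappa\tilde\beta_T/\tilde\alpha_T,\qquad\text{where }(\tilde\alpha_T,\tilde\beta_T)\to(\alpha_T,\beta_T).
\]

Choose odd integers $d_1<\dots<d_N$ in $(-m^r,m^r)$. Let $\tau_k$, $\tilde\alpha_k$ and $\tilde\beta_k$ belong to the technique $T_{d_k}$. By Claim \ref{claim:fold}, for every large $B$ we can choose $\zeta$ so that
\begin{equation}\label{eq:scales}
\tilde\alpha_kB^{d_k},\ \tilde\beta_kB^{-d_k}\in(\tfrac12,2),\qquad
\tilde\alpha_TB^{d_k}+\tilde\beta_TB^{-d_k}>B/2\quad(T\neq T_{d_k}).
\end{equation}
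Put $u_k=\kappa\tilde\beta_k/\tilde\alpha_k>\kappa B^{2d_k}/4$.

\textbf{Step 2. The types.} The vectors $\tau_k/u_k$ lie in $\R^L$. For each set $K$ of $L+1$ types, fix a nontrivial relation
\begin{equation}\label{eq:relation}
\sum_{k\in K}a_k^K\,\tau_k/u_k=0.
\end{equation}
Choose $\delta_1,\dots,\delta_N$ in turn from $\{(2N^4)^{-h}:h=0,\dots,N2^N\}$ so that, within each relation, any two nonzero numbers $|a_k^K|\delta_k$ differ by a factor greater than $N^2$. This is possible because each pair $(K,j)$ with $j<k$ excludes at most one candidate for $\delta_k$. The numbers $\delta_k$ have a positive lower bound that depends only on $N$, and in particular not on $B$.

Define
\[
\gamma_k=-(1+\delta_k)\tilde\beta_k,\qquad w_k=\delta_ku_k,\qquad f_k=\frac1{Aw_k},\qquad A=\sum_k\frac1{w_k}.
\]
By \eqref{eq:scales}, $B^{d_k}/2<|\gamma_k|<4B^{d_k}$ and $\kappa B^{d_k}/2<C(\tau_k)<2\kappa B^{d_k}$. For large $B$, therefore, $\gamma_k$ decreases and $C(\tau_k)$ increases in $k$.

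Type $k$'s surplus from technique $T$ is $\kappa(|\gamma_k|-\tilde\beta_T)/\tilde\alpha_T$. At $\tau_k$ it equals $w_k$. At another technique it is positive only if $\tilde\beta_TB^{-d_k}<4$, in which case \eqref{eq:scales} bounds it by $4\kappa B^{2d_k}/(B/2-4)$. Also,
\[
\sum_{j<k}(\gamma_j-\gamma_{j+1})C(\tau_j)\leq8N\kappa B^{2d_k-2}.
\]
Take $B$ so large that these two bounds are below $w_k/N$ and $w_k/2$, respectively. Then $M_P\geq N/(2A)$, and $\Sigma_k<w_k/N$ at every vertex other than $\tau_k$.

\textbf{Step 3. Few types can be profitable.} Fix $t:P\to\R$ and suppose that $\Pi_k(t)\geq w_k/N$. Since $U_k(t)\geq0$, the vertex attaining $\Pi_k(t)$ must be $\tau_k$. Hence
\[
y_k:=\E_{\tau_k}[b-t]/u_k=\Pi_k(t)/u_k\in[\delta_k/N,\delta_k].
\]
If this held for a set $K$ of $L+1$ types, \eqref{eq:relation} would give $\sum_{k\in K}a_k^Ky_k=0$. Let $D=\max_{k\in K}|a_k^K|\delta_k$. One term of the sum has absolute value at least $D/N$. The others, fewer than $N$ in number, each have absolute value below $D/N^2$. This is a contradiction.

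So at most $L$ types have $\Pi_k(t)\geq w_k/N$, and every type has $\Pi_k(t)\leq w_k$. Thus $R_P\leq(L+1)/A$. Since $m<N^{1/r}+2$, we have $L+1\leq5rN^{1/r}$. Lemma \ref{lem:finite} gives
\[
\rho(c,N)\geq\frac N{2(L+1)}\geq\frac{N^{1-1/r}}{10r}.\qedhere
\]
\end{proof}

\subsection*{The limit with many states}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Suppose that $W(\theta_k)>0$, and let $\tau$ attain it with affinely independent support. Pay $\theta_kC(\tau)$ on $\supp\tau$ and 0 at $p_0$, and extend this schedule by Lemma \ref{lem:basic}. The experiments on these beliefs are the mixtures of $\tau$ and the uninformative experiment. Types $\theta\leq\theta_k$ are willing to choose $\tau$, and the others choose no information. Hence $R\geq F_kW(\theta_k)$ for every $k$, and $M\leq\sum_kf_kW(\theta_k)\leq NR$. We turn to the lower bound.

\textbf{Step 1. A polygon.} Fix an integer $K\geq8$ and a large $B>4K+2$. Put $w_k=B^{2Kk}$, $\gamma_k=-k$ and $f_k=1/(Aw_k)$, where $A=\sum_k1/w_k$. In a plane with coordinates $(C,Y)$, write $\Sigma_k=Y+kC$. For $0\leq i\leq K$, let $z_{k,i}$ be the point with $C=B^iw_k$ and $\Sigma_k=iw_k/K$.

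Add two base points with first coordinates $1$ and $2B^Kw_N$. Place them so low that every $\Sigma_k$ is negative at both, and that every $z_{k,i}$ lies strictly above the segment joining them. Let $Q$ be the convex hull of all these points. By adding vertices just below that segment, we can give $Q$ any sufficiently large number $n+1\geq5$ of edges, with $C>0$ and all $\Sigma_k<0$ at the new vertices.

We have $\Sigma_k(z_{j,i})\leq(N+1)B^{-K}w_k$ for $j<k$, and $\Sigma_k(z_{j,i})<0$ for $j>k$. So for large $B$:
\begin{enumerate}
\item[(a)] $\Sigma_k<(1+1/K)w_k$ at every vertex, and $\Sigma_k<w_k/K$ at every vertex other than $z_{k,1},\dots,z_{k,K}$.
\item[(b)] $\Sigma_k(z_{k,K})>(1-1/K)w_k$, and $C(z_{j,i})<w_k/(NK)$ for $j<k$.
\item[(c)] For $i\geq1$, $C(z_{k,i})>\max\{Bw_k/2,\,2C(z_{k,i-1})\}$ and $\Sigma_k(z_{k,i})-\Sigma_k(z_{k,i-1})<2w_k/K$.
\item[(d)] Each $z_{k,i}$ lies strictly above an interior point of the segment between the base points.
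\end{enumerate}

\textbf{Step 2. From the polygon to posteriors.} Write $Q=\{z:\lambda(z)\geq0\}$, where $\lambda:\R^2\to\R^{n+1}$ is affine and has one coordinate $\lambda_a$ for each edge. Let $E$ be the range of its linear part. Let $x(a)$ be the image of the $a$-th unit vector in $\R^{n+1}/E\cong\R^{n-1}$. Then $\bar x=\sum_a\lambda_a(z)x(a)$ does not depend on $z$.

Since $Q$ is bounded, $E$ contains no nonzero nonnegative vector, and so $\bar x\neq0$. A direction is parallel to at most two edges, so each nonzero vector of $E$ has at least three nonzero entries. The vectors $x(a)$ are therefore nonzero and pairwise nonproportional.

Write $Y=\sum_aY_a\lambda_a$ and $C=\sum_aC_a\lambda_a$ with all $C_a>0$. The latter is possible by Farkas' lemma, applied to $C$ minus a small multiple of $\sum_a\lambda_a$. For small $\eta$, use \eqref{eq:smooth} to choose $q_a=p_0+s_ax(a)$ with $c(q_a)=\eta s_aC_a$, and put $b(q_a)=\eta s_aY_a$. For small $\zeta$, put $q_*=p_0-\zeta\bar x$ and $b(q_*)=0$. Let $P$ consist of these beliefs and $p_0$.

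The experiments in $X_P$ with no mass at $p_0$ are exactly the experiments $\tau_z$, $z\in Q$, whose probabilities on $q_*$ and $q_a$ are proportional to $1$ and $\zeta\lambda_a(z)/s_a$. Such an experiment has at most $n$ posteriors only if $z$ is a vertex of $Q$, and it then has exactly $n$. So we have a finite instance. By \eqref{eq:smooth},
\[
\big(C(\tau_z),\E_{\tau_z}[b]\big)/(\eta\zeta)\to z\qquad\text{as }\zeta\to0.
\]
From now on we measure costs and payoffs in units of $\eta\zeta$, write $z$ for $\tau_z$, and let $Y$ denote $\E[b]$. For small $\zeta$, the strict conditions (a)--(d) hold for the experiments. By (b), the menu of experiments $z_{k,K}$ gives $M_P\geq N(1-2/K)/A$.

\textbf{Step 3. Only one type can be profitable.} The experiments $\tau_z$ form a two-dimensional convex set. By (d), $(C,Y)$ is a system of affine coordinates on it. So for any $t$, the expected payment on this set is $\alpha Y+\beta C$ plus a constant. Up to that constant, type $k$ gets
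\[
\alpha\Sigma_k-a_kC,\qquad\text{where }a_k=(\alpha-1)k-\beta.
\]

Suppose that $\Pi_j(t)\geq7w_j/K$ and $\Pi_k(t)\geq7w_k/K$ for some $j<k$. By (a), these profits are attained at vertices $z=z_{j,i}$ and $z'=z_{k,i'}$ with $i,i'\geq1$. By (d), $\alpha\geq0$. Comparing the two choices with $z_{j,i-1}$ and $z_{k,i'-1}$, and using (c), gives
\[
a_j\leq\frac{4\alpha w_j}{KC(z)}\leq\frac{8\alpha}{KB},\qquad a_k\leq\frac{4\alpha w_k}{KC(z')}.
\]
Type $k$ would get $U_j(t)+(k-j)C(z)\geq0$ from $z$. With $S=\Sigma_k(z')$, (a) therefore gives
\begin{equation}\label{eq:rent}
U_k(t)\geq\alpha(S-w_k/K)-a_k\big(C(z')-C(z)\big).
\end{equation}
It follows that
\[
S-7w_k/K\geq U_k(t)\geq\alpha(S-5w_k/K).
\]
Since $0<S-5w_k/K<w_k$, we get $1-\alpha\geq2/K$. Then $a_k=a_j-(1-\alpha)(k-j)\leq-1/K$. By \eqref{eq:rent}, (b) and (c),
\[
U_k(t)\geq(B/2-1)w_k/K>2w_k>S,
\]
a contradiction.

Thus at most one type has $\Pi_k(t)\geq7w_k/K$, and $R_P\leq(1+(7N+1)/K)/A$. Lemma \ref{lem:finite} gives
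\[
\rho(c,N)\geq\frac{N(1-2/K)}{1+(7N+1)/K}
\]
for all $n$ above a threshold that depends only on $N$ and $K$. Taking $K$ large completes the proof.
\end{proof}

\end{document}
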